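\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\E}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp inequalities on the Heisenberg group]{Sharp constants and optimizers for Caffarelli-Kohn-Nirenberg inequalities of Hardy-Sobolev type on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 26D10; Secondary 35H20, 35B06, 46E35.}
\keywords{Caffarelli-Kohn-Nirenberg inequality; Heisenberg group; Symmetry; Optimizers; Sharp constants.}

\begin{abstract}
Let $\zeta=|z|^2-it$ on the Heisenberg group $\Hn$. For $n\ge5$ and every $0<\alpha<1$ we find the sharp constant in
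\[
\int|\nabla_Hu|^2\ge S\left(\int \re(\zeta^{\alpha-1})\,|u|^q\right)^{2/q},\qquad q=2+\frac{2\alpha}n,
\]
and we show that the optimizers are exactly the functions $c\,|\lambda+\zeta^\alpha|^{-n/\alpha}$. This family joins the Hardy inequality of Garofalo and Lanconelli ($\alpha=0$) to the Sobolev inequality of Jerison and Lee ($\alpha=1$). The main step is a proof, without rearrangement, that every optimizer is cylindrically symmetric. It applies also when the weight is a power of the Kor\'anyi norm. For $n\le4$ we obtain the same results when $\alpha$ is small, and for all $\alpha$ we obtain the sharp inequality among cylindrical functions.
\end{abstract}
\maketitle

\section{Introduction}

Few functional inequalities have optimizers that can be written down. Many of the Euclidean examples belong to the family of Caffarelli, Kohn and Nirenberg (CKN) \cite{CKN}. Without the interpolation term, these inequalities read
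\[
\left(\int_{\mathbb R^N}|u|^q\frac{dx}{|x|^s}\right)^{1/q}\le C\left(\int_{\mathbb R^N}|\nabla u|^p\frac{dx}{|x|^\mu}\right)^{1/p}.
\]
The basic case is $\mu=0$, the Hardy-Sobolev inequality. For $p=2$ and $s=2-2\alpha$, Lieb \cite{Lieb} showed by symmetrization that its optimizers are
\begin{equation}\label{lieb}
c\,(\lambda+|x|^{2\alpha})^{-\frac{N-2}{2\alpha}};
\end{equation}
see \cite{GY} for other values of $p$. Lam and Lu \cite{LL} used the transform $x\mapsto|x|^{d-1}x$ to reduce the range $\mu>0$ to this case, and they treated interpolation terms and arbitrary norms in the same way. For $\mu<0$ symmetry can break. The exact threshold was found by Dolbeault, Esteban and Loss \cite{DEL} for $p=2$, and recently by Fan, Li and Zhang \cite{FLZ} for $1<p<N$.

On the Heisenberg group even the basic case is not understood. We write $\Hn=\mathbb C^n\times\mathbb R$, with points $(z,t)$ and $z=x+iy$. The horizontal gradient $\nabla_H$ has the components $\partial_{x_j}+2y_j\partial_t$ and $\partial_{y_j}-2x_j\partial_t$, and $\Delta_H$ is the sum of their squares. Let $\dot S^1$ be the completion of $C_0^\infty(\Hn)$ for the norm $\|\nabla_Hu\|_{L^2}$. Functions are real-valued unless stated otherwise. We put
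\[
\zeta=|z|^2-it=|\zeta|e^{i\varphi},\qquad|\varphi|\le\pi/2,
\]
so that $|\zeta|^{1/2}$ is the Kor\'anyi norm. A function of $|z|$ and $t$ is called \emph{cylindrical}. The two ends of the Hardy-Sobolev scale are classical.

\medskip
\textbf{Theorem A.} \textit{Let $n\ge1$.}

(1) (Garofalo and Lanconelli \cite{GL}) \textit{For $u\in\dot S^1$ we have $\int|\nabla_Hu|^2\ge n^2\int|z|^2|\zeta|^{-2}u^2$, and $n^2$ is sharp.}

(2) (Jerison and Lee \cite{JL}) \textit{The quotient $\int|\nabla_Hu|^2/\|u\|^2_{L^{2+2/n}}$ is minimized on $\dot S^1\setminus\{0\}$ by $|1+\zeta|^{-n}$.}
\medskip

Frank and Lieb \cite{FL} gave a second proof of (2) and found its fractional versions. The unweighted case $p=1$ is Pansu's conjecture, which was recently proved by Chen, Kao and Lien \cite{CKL1,CKL2}. Between (1) and (2), weighted inequalities and the existence of optimizers have been studied, see for instance \cite{HN} and, for $p=2n+2$, \cite{KLMS}. To our knowledge, however, no counterpart of \eqref{lieb} was known for any intermediate exponent, and the optimizers were not known to be cylindrical. The reason is that no rearrangement is known to decrease $\int|\nabla_Hu|^2$. Moving plane arguments on such groups, as in \cite{BP,GV}, assume partial symmetry from the start.

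We consider the following class of exponents and weights:
\begin{equation}\tag{C1}\label{C1}
0<\alpha<1,\qquad q=2+\frac{2\alpha}n,\qquad W=|\zeta|^{\alpha-1}\cos(\theta\varphi),\qquad0\le\theta\le1-\alpha,
\end{equation}
and we set
\[
S(W)=\inf_{u\in\dot S^1\setminus\{0\}}\frac{\int|\nabla_Hu|^2}{\left(\int W|u|^q\right)^{2/q}}.
\]
For $\theta=0$ the weight is a power of the Kor\'anyi norm. For $\theta=1-\alpha$ it is
\[
W_\alpha=\re(\zeta^{\alpha-1}),
\]
which is comparable to that power. Since $W_0=|z|^2|\zeta|^{-2}$ and $W_1=1$, the weights $W_\alpha$ join the two parts of Theorem A. Define
\[
I_\alpha=\int_{-\pi/2}^{\pi/2}\int_{\mathbb R}\frac{\cos^{n-1}\varphi\,\cos((1-\alpha)\varphi)}{\left(\sinh^2\frac x2+\cos^2\frac{\alpha\varphi}2\right)^{1+n/\alpha}}\,dx\,d\varphi,\qquad
S_{n,\alpha}=n^2\left(\frac{\pi^nI_\alpha}{\alpha\,\Gamma(n)}\right)^{\frac\alpha{n+\alpha}}.
\]
Our main result is the Heisenberg analogue of Lieb's theorem.

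\begin{theorem}\label{T1}
Let $n\ge5$, $0<\alpha<1$ and $q=2+2\alpha/n$. Then for all $u\in\dot S^1$,
\begin{equation}\label{main}
\int_{\Hn}|\nabla_Hu|^2\ge S_{n,\alpha}\left(\int_{\Hn}\re(\zeta^{\alpha-1})\,|u|^q\right)^{2/q}.
\end{equation}
Equality holds if and only if
\begin{equation}\label{opt}
u=c\,|\lambda+\zeta^\alpha|^{-n/\alpha}\quad\text{for some }c\in\mathbb R,\ \lambda>0.
\end{equation}
For $1\le n\le4$ the same is true when $0<\alpha\le\alpha_0(n)$, where $\alpha_0(n)>0$.
\end{theorem}

Theorem \ref{T1} follows at once from the next two results.

\begin{theorem}\label{T2}
Assume \eqref{C1}. Then $S(W)$ is attained. If $n\ge5$, or if $\alpha\le\alpha_0(n)$, then all the optimizers of $S(W)$ are cylindrical.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\ge1$ and $0<\alpha<1$. Then \eqref{main} holds for all cylindrical $u\in\dot S^1$, and among these functions equality holds exactly for \eqref{opt}.
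\end{theorem}

For Theorem \ref{T3} we use the conformal transform $\zeta\mapsto\zeta^\alpha$, which plays the role of the transform in \cite{LL}. It turns the problem into a weighted trace-type inequality on a planar sector, with the structure exploited by Nazaret \cite{Na} and with a concave weight in the sense of \cite{CRS}. We then apply an identity in the manner of Obata \cite{Ob}. For $\alpha=1$ the planar equation is of the type classified in \cite{FMS}.

Theorem \ref{T2} is the heart of the paper. As in \cite{FL}, we use the second variation, but our test functions are built from the angular derivatives of the optimizer. These have a horizontal part $w$, and a part $m$ in the direction of the rotations $z\mapsto e^{is}z$. A vector-valued test function, summed over its components as in Lawson and Simons \cite{LS}, bounds $w$ by $m$. The scalar test function $|z||w|$, in the spirit of Sternberg and Zumbrun \cite{SZ}, bounds $m$ by $w$ through an integral inequality on the CR sphere (Lemma \ref{key}). For $n\ge5$ the two bounds are compatible only if $w=m=0$.

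\section{Preliminaries and basic lemmas}

From now on we assume \eqref{C1} and write
\[
\varepsilon=1-\alpha,\quad\delta=q-2=\frac{2\alpha}n,\quad\nu=\frac n\alpha,\quad r=|z|,\quad\omega=\frac zr,\quad\xi=r^2=|\zeta|\cos\varphi,
\]
as well as $\E(u)=\int|\nabla_Hu|^2$. We regard $\mathbb C^n$ as $\mathbb R^{2n}$, with scalar product $\ip\cdot\cdot$. Let $T=-2\partial_t$ and $\Theta=\ip{iz}{\nabla_z}$. Then
\begin{equation}\label{lap}
\nabla_H=\nabla_z+iz\,T,\qquad\Delta_H=\Delta_z+2\Theta T+r^2T^2 .
\end{equation}
On cylindrical functions $\Delta_H=4\xi^{1-n}\dv(\xi^n\nabla\,\cdot\,)$, where $\dv$ and $\nabla$ refer to the $\zeta$-plane. Hence
\begin{equation}\label{hom}
-\Delta_H\big(|\zeta|^{-\sigma}f(\varphi)\big)=4|\zeta|^{-\sigma-1}\big[(\sigma(n-\sigma)f-f'')\cos\varphi+nf'\sin\varphi\big].
\end{equation}
For $\sigma=n/2$ and $f=1-\frac1{10}\cos\varphi$ the bracket has a positive lower bound. This positive supersolution yields the Hardy inequality
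\begin{equation}\label{hardy}
\int\frac{u^2}{|\zeta|}\le C\,\E(u).
\end{equation}
Conversely, a function $\phi$ that is locally Lipschitz off the origin belongs to $\dot S^1$ as soon as $\int(|\nabla_H\phi|^2+\phi^2/|\zeta|)<\infty$, as one sees by cutting off near $0$ and $\infty$. We use the shells
\[
A_j=\{2^j\le|\zeta|<2^{j+1}\},\qquad A_j^*=A_{j-1}\cup A_j\cup A_{j+1}.
\]

The transform $\eta=\eta_1+i\eta_2=\zeta^\alpha$ maps the half-plane $\{\xi>0\}$ onto the sector $\{|\arg\eta|<\alpha\pi/2\}$. On this sector put
\[
\psi=\xi^\alpha,\qquad\dv_\psi Y=\psi^{-\nu}\dv(\psi^\nu Y),
\]
where derivatives are now taken with respect to $\eta$. Let $e_1=\nabla\eta_1$.

\begin{lemma}\label{transform}
(1) The function $\psi$ is homogeneous of degree one. Moreover $\nabla^2\psi(Y,Y)\le0$, with equality only if $Y$ is parallel to $\eta$.

(2) A positive cylindrical function $u=F^{-\nu/2}$ solves $-\Delta_Hu=4n^2W_\alpha u^{q-1}$ off the origin if and only if
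\begin{equation}\label{press}
\dv_\psi(\nabla F-2e_1)=\frac{\nu+2}2\,\frac{|\nabla F|^2}F .
\end{equation}

(3) For $0<\alpha\le1$ the function $u_\alpha=(2n)^\nu|1+\zeta^\alpha|^{-\nu}$ solves $-\Delta_Hu_\alpha=W_\alpha u_\alpha^{q-1}$, and
\[
M_\alpha:=\E(u_\alpha)=\int W_\alpha u_\alpha^q=n^{2\nu+2}\,\frac{\pi^nI_\alpha}{\alpha\,\Gamma(n)} .
\]
Thus the quotient of $u_\alpha$ equals $M_\alpha^{\delta/q}=S_{n,\alpha}$. Also $M_\alpha\le\alpha^{-1}n^{2\nu-2n}M_1$.
\end{lemma}

\begin{proof}
(1) We have $\psi=|\eta|f(\arg\eta)$ with $f(\vartheta)=\cos^\alpha(\vartheta/\alpha)$, and
\[
f''+f=(1-1/\alpha)\,f\sec^2(\vartheta/\alpha)<0 .
\]

(2) In the $\zeta$-plane, $\dv(\xi^n\nabla\re\zeta^\alpha)=n\alpha\,\xi^{n-1}W_\alpha$. So the equation reads
\[
-\dv(\xi^n\nabla u)=\nu\,u^{q-1}\dv(\xi^n\nabla\eta_1).
\]
This form is conformally invariant in two dimensions, and $\xi^n=\psi^\nu$. Substituting $u=F^{-\nu/2}$ gives \eqref{press}.

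(3) For $F=|\eta+1|^2$ both sides of \eqref{press} equal $2(\nu+2)$, because $\dv_\psi\eta=\nu+2$. The value of $M_\alpha$ follows from
\[
dz\,dt=\frac{\pi^n}{\Gamma(n)}|\zeta|^n\cos^{n-1}\varphi\;d|\zeta|\,d\varphi,\qquad|1+\zeta^\alpha|^2=4|\zeta|^\alpha\Big(\sinh^2\frac x2+\cos^2\frac{\alpha\varphi}2\Big),
\]
where $x=\alpha\log|\zeta|$. It remains to show that $I_\alpha\le I_1$. Let $b_\alpha=1+\sinh^2\frac x2-\sin^2\frac{\alpha\varphi}2$, so that $b_\alpha\ge b_1>0$. Since $s^{-1}\sin^2s$ increases on $(0,\pi/4]$, Bernoulli's inequality gives
\[
b_\alpha^{1/\alpha}\ge1+\frac{b_\alpha-1}\alpha\ge b_1 .
\]
Hence $b_\alpha^{\nu+1}\ge b_1^{n+1}$, and the claim follows.
\end{proof}

\begin{lemma}\label{exist}
$S(W)$ is positive and attained. The same is true of the infimum over cylindrical functions.
\end{lemma}

\begin{proof}
By the Sobolev inequality and scaling,
\[
\Big(\int_{A_j}W|u|^q\Big)^{2/q}\le C\int_{A_j^*}\Big(|\nabla_Hu|^2+\frac{u^2}{|\zeta|}\Big).
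\]
Summing over $j$ and using \eqref{hardy}, we get
\[
\int W|u|^q\le C\,\E(u)\,\sup_j\Big(\int_{A_j}W|u|^q\Big)^{1-2/q}.
\]
So $S(W)>0$. The quotient is invariant under the dilations $(z,t)\mapsto(\lambda z,\lambda^2t)$. Hence we can choose a normalized minimizing sequence for which $\int_{A_0}W|u|^q$ stays away from zero. Since $q<2+2/n$, the local embedding into $L^q$ is compact, and a subsequence has a nonzero weak limit. By the Brezis-Lieb lemma \cite{BL} and $q>2$, this limit is an optimizer. The argument preserves the cylindrical class.
\end{proof}

Let $u$ be an optimizer in either class. Then so is $|u|$, and a multiple of it is a weak solution of
\begin{equation}\label{EL}
-\Delta_Hu=Wu^{q-1}.
\end{equation}
In the cylindrical case this follows by averaging the test functions. By the Harnack inequality and subelliptic regularity \cite{CDG,Fo}, $|u|$ is smooth and positive off the origin, so $u$ has one sign. We call $u$ \emph{normalized} if $u>0$ and \eqref{EL} holds. For such $u$ we put
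\[
V=Wu^\delta,\qquad M=\E(u)=\int Wu^q,\qquad d\mathbb P=M^{-1}Wu^q\,dz\,dt .
\]
The quotient of $u$ equals $M^{\delta/q}$. Below, $\|f\|_\beta=(\int|f|^\beta d\mathbb P)^{1/\beta}$ for $\beta>0$.

\begin{lemma}\label{moser}
Let $u$ be a normalized optimizer in either class, let $0\le\sigma\le n$, and let $v=|\zeta|^\sigma u$. Then $v$ is bounded, and for every $\beta>0$,
\[
\|v\|_\delta\le e^{1/2}\|v\|_\beta,\qquad\|v\|_\infty^\delta\le e^{12}\|v\|_\delta^\delta .
\]
\end{lemma}

\begin{proof}
We run Moser's iteration, using the optimal inequality itself. Put $h=|\zeta|^{-\sigma}$, $v_K=\min(v,K)$ and $f=v_K^{\beta/2}$. Since $|\nabla_H\log h|\le C|\zeta|^{-1/2}$, both $uf$ and $uf^2$ belong to $\dot S^1$. We have
\[
\ip{\nabla_Hu}{\nabla_H(uf^2)}=h^2\ip{\nabla_Hv}{\nabla_H(vf^2)}+\ip{\nabla_Hh}{\nabla_H(hv^2f^2)} .
\]
The last term has a nonnegative integral, since $-\Delta_Hh\ge0$ by \eqref{hom}. The cutoff errors vanish by \eqref{hardy}. So \eqref{EL} gives
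\[
M\|f\|_2^2\ge(1+\beta)\int_{\{v<K\}}h^2v^\beta|\nabla_Hv|^2=\frac{4(1+\beta)}{\beta^2}\int u^2|\nabla_Hf|^2 .
\]
By minimality and \eqref{EL},
\[
M\|f\|_q^2\le\E(uf)=M\|f\|_2^2+\int u^2|\nabla_Hf|^2 .
\]
Therefore $\|v_K\|_{q\beta/2}\le e^{c(\beta)}\|v_K\|_\beta$, where
\[
c(\beta)=\frac1\beta\log\Big(1+\frac{\beta^2}{4(1+\beta)}\Big)\le\min\Big(\frac\beta4,\frac1{\sqrt\beta}\Big).
\]
Let $\beta_j=\delta(q/2)^j$ for $j\in\mathbb Z$. Summing geometric series, we find
\[
\sum_{j<0}c(\beta_j)\le\frac14\sum_{j<0}\beta_j=\frac12,\qquad\sum_{j\ge0}c(\beta_j)\le\frac{3q}\delta\le\frac{12}\delta .
\]
This proves both inequalities for $v_K$. If $v$ were unbounded, the second one would give $K\le C\|v_K\|_\delta=o(K)$ as $K\to\infty$, which is absurd. So $v=v_K$ for large $K$.
\end{proof}

The cases $\sigma=0,\ n/2,\ n$ show that $u\le C(1+|\zeta|)^{-n}$ and $V\le C/|\zeta|$. Let $P$ be a differential operator with polynomial coefficients which is homogeneous of degree $d$, where $z$, $t$, $\partial_z$, $\partial_t$ have degrees $1$, $2$, $-1$, $-2$. The Harnack inequality and interior estimates on the rescaled shells give
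\begin{equation}\label{decay}
|Pu|\le C_P|\zeta|^{d/2}u\le C_P'|\zeta|^{d/2}(1+|\zeta|)^{-n}.
\end{equation}
These bounds justify the integrations by parts over $\Hn$ made below.

\begin{lemma}\label{moment}
Let $u$ be a normalized optimizer of $S(W)$ and let $v=|\zeta|^{n/2}u$. Then
\[
\Lambda:=\delta\,\|v\|_\delta^\delta\le2\alpha n\,e^{2/n},\qquad\text{and}\qquad V\le\frac{C(n)}{|\zeta|},
\]
where $C(n)$ depends only on $n$.
\end{lemma}

\begin{proof}
Since $W\ge W_\alpha$, testing with $u_\alpha$ gives $M\le M_\alpha$. By Theorem A(2), the Sobolev constant is $M_1^{1/(n+1)}$. Since $W\le|\zeta|^{-\varepsilon}$, we obtain
\[
\int v^{2\varepsilon/n}d\mathbb P\le\frac1M\int u^{2+2/n}\le\Big(\frac M{M_1}\Big)^{1/n}\le n^{2\varepsilon/\alpha}\alpha^{-1/n},
\]
using Lemma \ref{transform}(3). Raise this to the power $\alpha/\varepsilon$. As $\alpha\log(1/\alpha)\le\varepsilon$, we get $\|v\|_{2\varepsilon/n}^\delta\le n^2e^{1/n}$. Lemma \ref{moser} now gives $\|v\|_\delta^\delta\le n^2e^{(1+\alpha)/n}$. It also gives the bound on $V$, because $|\zeta|V\le v^\delta$.
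\end{proof}

The last lemma of this section is an identity of Kazdan-Warner type \cite{KW}.

\begin{lemma}\label{kw}
Let $u$ be a normalized optimizer of $S(W)$ and let $\tau=\frac\theta\varepsilon\tan(\theta\varphi)$. Then
\[
\int z\,(1+i\tau)\,Wu^q=0 .
\]
\end{lemma}

\begin{proof}
The right-invariant field $R_j=\partial_{\bar z_j}+iz_j\partial_t$ commutes with $\nabla_H$ and has zero divergence. Multiplying \eqref{EL} by $R_ju$ and integrating, we get $\int(R_jW)u^q=0$. Now $R_j\zeta=2z_j$, $R_j\bar\zeta=0$ and $\zeta\partial_\zeta W=-\frac\varepsilon2(1-i\tau)W$. Hence
\begin{equation}\label{kw0}
\int\frac z\zeta\,(1-i\tau)\,Wu^q=0 .
\end{equation}
The CR inversion $\iota:(z,\zeta)\mapsto(z/\zeta,1/\zeta)$ is an involution with Jacobian $|\zeta|^{-2n-2}$. The Kelvin transform $u^*=|\zeta|^{-n}u\circ\iota$ preserves $\E$, see \cite{Ko}. Since $W\circ\iota=|\zeta|^{2\varepsilon}W$, the map $\iota$ carries the measure $W(u^*)^q$ to $Wu^q$. So $u^*$ is also a normalized optimizer. Apply \eqref{kw0} to $u^*$ and change variables, noting that $\iota$ reverses the sign of $\varphi$.
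\end{proof}

\section{The inequality for cylindrical functions}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u$ be an optimizer in the cylindrical class for $W=W_\alpha$. We multiply it by a constant so that $F=u^{-2/\nu}$ solves \eqref{press}. A smooth cylindrical function is a smooth function of $(\xi,t)$ up to $\xi=0$. So $F$ is smooth on the closed sector minus its vertex. Put
\[
Y=\nabla F-2e_1,\qquad p=\frac{|\nabla F|^2}{2F},\qquad B=\nabla^2F-p\,\mathrm{Id},\qquad b=\frac{Y\cdot\nabla\psi}\psi .
\]
Then $F\nabla p=B\nabla F$, and \eqref{press} says that $\dv_\psi Y=\Delta F+\nu b=(\nu+2)p$. Since $\nabla Y=\nabla^2F$, we have
\begin{align*}
\dv_\psi(\nabla^2F\,Y)&=|\nabla^2F|^2+(\nu+2)\,Y\cdot\nabla p+\nu b^2-\nu\psi^{-1}\nabla^2\psi(Y,Y),\\
\dv_\psi(pY)&=Y\cdot\nabla p+(\nu+2)p^2 .
\end{align*}
Moreover $|\nabla^2F|^2+\nu b^2-(\nu+2)p^2=|B|^2+\nu(b-p)^2$. Therefore
\begin{equation}\label{obata}
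\dv_\psi\big(F^{-\nu-1}BY\big)=F^{-\nu-1}\Big(|B|^2+\nu(b-p)^2-\nu\psi^{-1}\nabla^2\psi(Y,Y)\Big).
\end{equation}
By Lemma \ref{transform}(1), the three terms on the right are nonnegative.

We integrate \eqref{obata} against $\psi^\nu d\eta$ over the part of the sector between two circles. There is no flux through the sides, where $\psi=0$.

For $|\eta|=R$ large, \eqref{decay} gives $F\ge cR^2$ and $|\nabla^jF|\le CFR^{-j}$. Hence the flux through this arc is at most $CR^{\nu-2}\sup F^{1-\nu}\le CR^{-\nu}$.

Near the origin $u$ is bounded, and it is bounded below because it is superharmonic. Also $\Delta_Hu\in L^s_{\rm loc}$ for all $s<(n+1)/\varepsilon$. By \cite{Fo} it follows that $|u-u(0)|\le C|\zeta|^\gamma$ for every $\gamma<\min(\alpha,\frac12)$. Interior estimates on shells then give $|\nabla^jF|\le C|\eta|^{\gamma/\alpha-j}$ for $j=1,2$. So for small $R$ the flux through $|\eta|=R$ is at most $CR^{(n+2\gamma-2\alpha)/\alpha}$. This tends to zero if $\gamma$ is close enough to $\min(\alpha,\frac12)$.

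Thus the right side of \eqref{obata} vanishes. From $B=0$ we see that $p$ is a constant, which is positive since $F$ is not constant. Then $F=\frac p2|\eta-\eta_0|^2$ for some $\eta_0$, and $Y=p(\eta-\eta_0)-2e_1$. Since $Y$ is parallel to $\eta$ everywhere, $\eta_0=-2e_1/p$. So $u$ has the form \eqref{opt}.

The nonzero functions \eqref{opt} are multiples of dilates of $u_\alpha$, so all of them have the quotient $S_{n,\alpha}$. As an optimizer exists by Lemma \ref{exist}, the proof is complete.
\end{proof}

\section{Symmetry of optimizers when $n\ge5$}

Put $k=n-1$. We first work on the unit sphere $\mathbb S\subset\mathbb C^n$, with gradient $\nabla_{\mathbb S}$ and Laplacian $\Delta_{\mathbb S}$. At $\omega\in\mathbb S$ let $\mathcal H=\{\omega,i\omega\}^\perp$, a complex subspace of complex dimension $k$. For a smooth function $u$ on $\mathbb S$ we write
\[
\nabla_{\mathbb S}u=w+m\,i\omega,\qquad w=Du\in\mathcal H,\qquad m=\Theta u,\qquad g=|w| .
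\]
Derivatives act on $\mathbb C^n$-valued functions componentwise. In particular $|Dw|^2=\sum|\partial_Xw|^2$, where $X$ runs over an orthonormal basis of $\mathcal H$.

\begin{lemma}\label{sphere}
Let $\Sigma$ be the restriction to $\mathcal H$ of the Hessian of $u$ on $\mathbb S$. For $X\in\mathcal H$,
\begin{gather}
\partial_Xw=\Sigma X-m\,iX-\ip wX\omega-\ip w{iX}i\omega,\qquad\Theta w=Dm+iw,\label{s1}\\
\Delta_{\mathbb S}w-D\Delta_{\mathbb S}u\equiv(2k-1)w+4km\,i\omega-2iDm\quad\text{modulo }\mathbb R\omega.\label{s2}
\end{gather}
Moreover $\dv_{\mathbb S}(iw)=2km$, and for every smooth $f$,
\begin{equation}\label{s3}
\int_{\mathbb S}\ip{iw}{Df}=-2k\int_{\mathbb S}mf,\qquad\int_{\mathbb S}Df=2k\int_{\mathbb S}f\omega,\qquad\int_{\mathbb S}(\Theta f)\,i\omega=\int_{\mathbb S}f\omega .
\end{equation}
\end{lemma}

\begin{proof}
The first formula in \eqref{s1} follows by differentiating $w=\nabla_{\mathbb S}u-m\,i\omega$ and $\ip w\omega=\ip w{i\omega}=0$. The second expresses the equivariance of $D$ under $\omega\mapsto e^{is}\omega$. Since $\Sigma$ is symmetric, $i\Sigma$ has zero trace, and \eqref{s1} gives $\dv_{\mathbb S}(iw)=2km$. Then \eqref{s3} follows from the divergence theorem, from $\Theta(i\omega)=-\omega$, and from $\int\nabla_{\mathbb S}f=(2k+1)\int f\omega$.

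Applying $\Delta\nabla=\nabla\Delta$ to the $0$-homogeneous extension of $u$, we get
\[
\Delta_{\mathbb S}\nabla_{\mathbb S}u=\nabla_{\mathbb S}\Delta_{\mathbb S}u+(2k-1)\nabla_{\mathbb S}u-2(\Delta_{\mathbb S}u)\,\omega .
\]
Subtracting $\Delta_{\mathbb S}(m\,i\omega)=(\Theta\Delta_{\mathbb S}u)\,i\omega+2i\nabla_{\mathbb S}m-(2k+1)m\,i\omega$ gives \eqref{s2}.
\end{proof}

The next inequality shows that horizontal derivatives of the \emph{direction} of $w$ control $m$, with a large constant.

\begin{lemma}\label{key}
Let $k\ge4$. For every smooth $u$ on $\mathbb S$,
\[
\int_{\mathbb S}\big(|Dw|^2-|Dg|^2\big)\ge(14k-5)\int_{\mathbb S}m^2-4\int_{\mathbb S}g^2 .
\]
\end{lemma}

\begin{proof}
We work on $\{g>0\}$ and extend all objects to be $0$-homogeneous. Let $e=w/g$, and let $P$ be the orthogonal projection onto $\mathcal H'=\{\omega,i\omega,e,ie\}^\perp$. This space has real dimension $2(k-1)$. Put
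\[
B=P\Sigma P,\quad h=\operatorname{tr}B,\quad a=P\Sigma e,\quad b=P\Sigma ie,\quad c=\ip{\Sigma ie}{ie},\quad s=\ip{\Sigma e}{ie}-m .
\]
Write $B=B_++B_-$, where $B_+$ commutes and $B_-$ anticommutes with $i$. Then $h^2\le2(k-1)|B_+|^2$. For $X\in\mathcal H'$, formula \eqref{s1} gives $\partial_Xg=\ip aX$ and
\begin{equation}\label{de}
\begin{gathered}
g\,\partial_Xe=(B-mi)X+\ip bX\,ie,\\
g\,\partial_ee=a+s\,ie-g\omega,\qquad g\,\partial_{ie}e=b+c\,ie+g\,i\omega .
\end{gathered}
\end{equation}
Hence $\mathcal K:=|Dw|^2-|Dg|^2=g^2|De|^2$ is given by
\begin{equation}\label{K}
\mathcal K=|B_+|^2+|B_-|^2+2(k-1)m^2+|a|^2+2|b|^2+s^2+c^2+2g^2 .
\end{equation}

Define a vector field $\beta$ by $\ip\beta X=\ip{\partial_Xe}{ie}$. By \eqref{de} and \eqref{s1},
\[
g\beta=b+s\,e+c\,ie+\big(g+\ip{Dm}{ie}\big)\,i\omega .
\]
Let $J=iP$ and $Z=g^2J\beta=g\,ib$. In Euclidean coordinates,
\[
\dv Z=\ip{\nabla g^2}{J\beta}+g^2\sum_{j,l}J_{jl}\,\partial_j\beta_l+g^2\ip{\dv J}\beta,\qquad(\dv J)_l=\sum_j\partial_jJ_{jl} .
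\]
The first term is $2\ip a{ib}=-2\ip{ia}b$.

In the second term the second derivatives of $e$ cancel, because $J$ is antisymmetric. Summing over an orthonormal basis of $\mathcal H'$ and using \eqref{de}, we find that this term equals
\[
g^2\sum_X\ip{\partial_Xe}{i\,\partial_{iX}e}=|B_-|^2-|B_+|^2-2(k-1)m^2 .
\]

For the third term write $J=i-J_\omega-J_e$, where $J_yX=\ip Xy\,iy-\ip X{iy}\,y$ for a unit vector field $y$. We have
\[
\dv J_y=(\dv iy)\,y+\partial_{iy}y-(\dv y)\,iy-i\,\partial_yy .
\]
This gives $\dv J_\omega=-2k\,i\omega$. The directions $\omega$ and $i\omega$ do not contribute to $\dv e$ or to $\dv(ie)$. So \eqref{de} gives $g\dv e=h+c$ and $g\dv(ie)=2(k-1)m-s$. Therefore
\[
g\dv J=2(k-1)(g\,i\omega-m\,e)+h\,ie-b+ia .
\]
Adding the three terms, we arrive at
\begin{equation}\label{Z}
\begin{split}
\dv Z={}&2(k-1)\big(g^2+\ip{iw}{Dm}-ms-m^2\big)\\
&+hc-|B_+|^2+|B_-|^2-|b|^2-\ip{ia}b .
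\end{split}
\end{equation}

Let $\lambda=3/(k-1)$, so that $\lambda\le1$. By \eqref{K} and \eqref{Z},
\begin{align*}
\mathcal K-\lambda\dv Z={}&\big[(1+\lambda)|B_+|^2-\lambda hc+c^2\big]+(1-\lambda)|B_-|^2\\
&+\big[|a|^2+\lambda\ip{ia}b+(2+\lambda)|b|^2\big]+(s+3m)^2\\
&+(2k-5)m^2-4g^2-6\ip{iw}{Dm} .
\end{align*}
The first bracket is nonnegative because $\lambda^2h^2/4\le\frac32\lambda|B_+|^2$. The second bracket is clearly nonnegative. Thus
\begin{equation}\label{pt}
\mathcal K-\lambda\dv Z\ge(2k-5)m^2-4g^2-6\ip{iw}{Dm} .
\end{equation}

On $\{g>0\}$ we have $|Z|\le Cg$ and $|\nabla Z|\le C$. So $Z$, extended by zero, is a Lipschitz tangent field on $\mathbb S$. Almost everywhere on $\{g=0\}$ the derivatives of $Z$, $w$ and $g$ vanish, and so does $m=\dv_{\mathbb S}(iw)/2k$. Hence \eqref{pt} holds almost everywhere on $\mathbb S$. We integrate it and use $\int\ip{iw}{Dm}=-2k\int m^2$ from \eqref{s3}.
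\end{proof}

Now let $n\ge5$ and let $u$ be a normalized optimizer of $S(W)$. For fixed $(r,t)$ we regard $u$ as a function of $\omega$, and define $w$, $m$ and $g$ as above. Put
\[
G=\int_{\Hn}g^2,\qquad H=\int_{\Hn}m^2,\qquad L=-\Delta_H-(q-1)V,
\]
and
\[
Q(\phi)=\int\big(|\nabla_H\phi|^2-(q-1)V|\phi|^2\big).
\]
By \eqref{decay}, the quantities $g$, $|m|$, $r|\nabla_Hw|$ and $r|\nabla_Hm|$ are bounded by $Cu$, and $u\in L^2$. So $G$ and $H$ are finite, and $rg$ and the components of $rw$ and $m\,iz$ belong to $\dot S^1$. Both $rw$ and $m\,iz$ are smooth off the origin.

The second variation of the quotient at $u$ is nonnegative. This means that
\begin{equation}\label{stab}
Q(\phi)\ge-\frac\delta M\left|\int Wu^{q-1}\phi\right|^2
\end{equation}
for $\phi\in\dot S^1$. By summation the same holds for vector-valued $\phi$.

\begin{lemma}\label{Q}
Let $\Phi=rw+\frac{2k}n\,m\,iz$. Then
\[
Q(rw)=-(2k-2)G+8kH,\qquad Q(\Phi)=-(2k-2)G+\frac{8k}nH .
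\]
\end{lemma}

\begin{proof}
Put $y=\ip{iz}{\nabla_Hu}=m+r^2Tu$. Multiply \eqref{EL} by $tm$ and integrate. The terms $tWu^{q-1}m$ and $t\ip{\nabla_Hu}{\nabla_Hm}$ are $\Theta$-derivatives, and $\nabla_Ht=-2iz$. Hence
\begin{equation}\label{cons}
\int my=0 .
\end{equation}

Since $W$ is cylindrical, differentiating \eqref{EL} gives $Lm=0$ and $Lw=D\Delta_Hu-\Delta_Hw$. By \eqref{lap}, \eqref{s1} and \eqref{s2},
\begin{equation}\label{Lw}
r^2Lw\equiv-(2k-1)w-4km\,i\omega+2iD(2m-y)\quad\text{modulo }\mathbb R\omega .
\end{equation}
As $|\nabla_Hr|=1$, we obtain from \eqref{s3} and \eqref{cons}
\[
Q(rw)=G+\int r^2\ip w{Lw}=-(2k-2)G+4k\int m(2m-y)=-(2k-2)G+8kH .
\]

Next, $Lm=0$ gives $Q(m\,iz)=\int m^2|\nabla_Hz|^2=2nH$. Both $w$ and $\partial_rw$ are orthogonal to $iz$, so \eqref{Lw} gives $\ip{iz}{L(rw)}=-4km$. Hence for every constant $\kappa$,
\[
Q(rw+\kappa\,m\,iz)=-(2k-2)G+(8k-8k\kappa+2n\kappa^2)H .
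\]
Take $\kappa=2k/n$.
\end{proof}

\begin{lemma}\label{two}
With $\Lambda$ as in Lemma \ref{moment} and $\Lambda'=(1+\frac1n)^2\varepsilon^2\Lambda$, we have
\begin{align}
(2k-2-\Lambda')\,G&\le\frac{8k}n\,H,\label{first}\\
(6k-5)\,H&\le(\Lambda-2k+6)\,G .\label{second}
\end{align}
\end{lemma}

\begin{proof}
Let $v=|\zeta|^{n/2}u$, so that $r^2V=v^\delta\cos\varphi\cos(\theta\varphi)$. The function $\sin x\tan x=\sec x-\cos x$ is a power series in $x^2$ with nonnegative coefficients and no constant term. So the function $\tau$ of Lemma \ref{kw} satisfies
\[
\tau^2\cos(\theta\varphi)\le\sin(\theta\varphi)\tan(\theta\varphi)\le\varepsilon^2\sin\varphi\tan\varphi .
\]
Thus $r^2V\le v^\delta$ and $\tau^2r^2V\le\varepsilon^2v^\delta$, which gives
\begin{equation}\label{mom}
\frac\delta M\int r^2W^2u^{2q-2}\le\Lambda,\qquad\frac\delta M\int\tau^2r^2W^2u^{2q-2}\le\varepsilon^2\Lambda .
\end{equation}

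We apply \eqref{s3} to $f=u^q$, then use Lemma \ref{kw}, and then \eqref{s3} again:
\begin{align*}
\int Wu^{q-1}\Phi&=\Big(1+\frac1n\Big)\frac{2k}q\int zWu^q=-i\Big(1+\frac1n\Big)\frac{2k}q\int\tau zWu^q\\
&=-i\Big(1+\frac1n\Big)\int\tau Wu^{q-1}\,rw .
\end{align*}
By \eqref{stab}, the Cauchy-Schwarz inequality and \eqref{mom}, we get $Q(\Phi)\ge-\Lambda'G$. With Lemma \ref{Q} this is \eqref{first}.

In the same way, \eqref{stab} and \eqref{mom} give $Q(rg)\ge-\Lambda G$. In a direction $X\in\mathcal H$, the horizontal derivative on $\Hn$ is $r^{-1}$ times the derivative on $\mathbb S$. In the two remaining horizontal directions, the derivative of $g$ is no larger in modulus than that of $w$. Hence, by Lemmas \ref{key} and \ref{Q},
\begin{align*}
Q(rg)&=Q(rw)-\int r^2\big(|\nabla_Hw|^2-|\nabla_Hg|^2\big)\\
&\le Q(rw)-\int\big(|Dw|^2-|Dg|^2\big)\le-(2k-6)G-(6k-5)H .
\end{align*}
This proves \eqref{second}.
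\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} when $n\ge5$]
Existence is Lemma \ref{exist}. For $n\ge5$ we have $2ne^{2/n}\le2n+5$, and $\alpha\varepsilon\le\frac14$. So Lemma \ref{moment} gives
\[
\Lambda\le\alpha(2n+5),\qquad\Lambda'\le\frac9{25}(1-\alpha)(2n+5).
\]
Suppose that $G>0$. Then \eqref{first} and \eqref{second} imply
\[
(6n-11)\Big(2n-4-\frac9{25}(1-\alpha)(2n+5)\Big)\le\frac{8(n-1)}n\big(\alpha(2n+5)-2n+8\big).
\]
Both sides are affine in $\alpha$. At $\alpha=1$ the left side is at least $114$ and the right side is less than $104$. At $\alpha=0$ the left side is $(6n-11)(32n-145)/25>0$ and the right side is negative. So the inequality fails for every $\alpha\in[0,1]$.

Hence $G=0$, and then $H=0$ by \eqref{second}. This means that $\nabla_{\mathbb S}u=0$, so $u$ is cylindrical.
\end{proof}

\section{Symmetry of optimizers when $\alpha$ is small}

\begin{proof}[Proof of Theorem \ref{T2} when $\alpha\le\alpha_0(n)$]
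Here $n\ge1$, and $C$ denotes constants that depend only on $n$. Let $u$ be a normalized optimizer, and let $\Omega$ be the generator of a one-parameter group of unitary rotations of $z$. Put $\phi=\Omega u$ and $f=\phi/u$.

By \eqref{decay}, $f$ is bounded and $\phi\in\dot S^1$. Differentiating \eqref{EL} gives $\E(\phi)=(q-1)\int V\phi^2$. On the other hand, \eqref{EL} itself gives $\E(uf)=\int V\phi^2+\int u^2|\nabla_Hf|^2$. So by Lemma \ref{moment},
\[
\int u^2|\nabla_Hf|^2=\delta\int V\phi^2\le C\alpha\int\frac{\phi^2}{|\zeta|} .
\]

Since $V\le C/|\zeta|$, the Harnack inequality gives $\sup_{A_j^*}u\le C\inf_{A_j^*}u$. Moreover $\int_{A_j}uf=\int_{A_j}\Omega u=0$, and $A_j$ is connected. Jerison's Poincar\'e inequality \cite{Je}, applied along chains of balls, therefore yields
\[
\int_{A_j}\frac{\phi^2}{|\zeta|}\le C\int_{A_j^*}u^2|\nabla_Hf|^2 .
\]
Summing over $j$, we find $\int\phi^2/|\zeta|\le C\alpha\int\phi^2/|\zeta|$. If $\alpha\le\alpha_0(n):=1/(2C)$, then $\phi=0$ for every $\Omega$. So $u$ is cylindrical.
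\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T2}, $S(W_\alpha)$ is attained and all its optimizers are cylindrical. By Theorem \ref{T3}, $S(W_\alpha)=S_{n,\alpha}$ and the optimizers are the nonzero functions \eqref{opt}.
\end{proof}

\section{Further comments}

In $\mathbb R^3$, the sharp Hardy-Sobolev inequality first arose as a criterion for the absence of bound states \cite{GMGT}. Theorem \ref{T1} and H\"older's inequality give the corresponding criterion on $\Hn$. In the range of that theorem, $-\Delta_H-\mathcal V\ge0$ whenever
\[
\int W_\alpha^{-n/\alpha}\,\mathcal V_+^{1+n/\alpha}\le M_\alpha .
\]
The potential $\mathcal V=4n^2W_\alpha|1+\zeta^\alpha|^{-2}$ gives equality. Any larger multiple of it destroys positivity, so the constant cannot be improved.

Two questions are not settled here. The first is whether \eqref{main} holds for non-cylindrical functions when $n\le4$ and $\alpha_0(n)<\alpha<1$. We expect that it does. The restriction $n\ge5$ comes only from the constants in Lemmas \ref{key} and \ref{two}. For $n=1$, however, $w$ vanishes identically, and a different argument is needed.

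The second question concerns a weight in the gradient term, which is the range $\mu>0$ of \cite{LL}. Let $0<a<n$ and $\nu=(n-a)/\alpha$. The computation in Lemma \ref{transform} uses only the homogeneity of the weight. It shows that $u=|1+\zeta^\alpha|^{-\nu}$ solves
\[
-\dv_H\big(|\zeta|^{-a}\nabla_Hu\big)=\nu\,\dv_H\big(|\zeta|^{-a}\nabla_H\re\zeta^\alpha\big)\,u^{1+2/\nu} .
\]
For $\alpha\le1-a/n$ this function is the natural candidate for an optimizer of the corresponding CKN inequality. We do not prove that it is one.

\begin{thebibliography}{99}
\bibitem{BP} I. Birindelli and J. Prajapat, Monotonicity and symmetry results for degenerate elliptic equations on nilpotent Lie groups, Pacific J. Math. 204 (2002), 1--17.
\bibitem{BL} H. Brezis and E. H. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.
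\bibitem{CRS} X. Cabr\'e, X. Ros-Oton and J. Serra, Sharp isoperimetric inequalities via the ABP method, J. Eur. Math. Soc. 18 (2016), 2971--2998.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, First order interpolation inequalities with weights, Compositio Math. 53 (1984), 259--275.
\bibitem{CDG} L. Capogna, D. Danielli and N. Garofalo, An embedding theorem and the Harnack inequality for nonlinear subelliptic equations, Comm. Partial Differential Equations 18 (1993), 1765--1794.
\bibitem{CKL1} W.-C. Chen, W.-T. Kao and C.-K. Lien, The isoperimetric inequality in higher-dimensional Heisenberg groups, arXiv:2610.03905.
\bibitem{CKL2} W.-C. Chen, W.-T. Kao and C.-K. Lien, The sharp isoperimetric inequality in the first Heisenberg group, arXiv:2610.07632.
\bibitem{DEL} J. Dolbeault, M. J. Esteban and M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, Invent. Math. 206 (2016), 397--440.
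\bibitem{FMS} I. Fabbri, G. Mancini and K. Sandeep, Classification of solutions of a critical Hardy-Sobolev operator, J. Differential Equations 224 (2006), 258--276.
\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality, arXiv:2611.38792.
\bibitem{Fo} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975), 161--207.
\bibitem{FL} R. L. Frank and E. H. Lieb, Sharp constants in several inequalities on the Heisenberg group, Ann. of Math. 176 (2012), 349--381.
\bibitem{GL} N. Garofalo and E. Lanconelli, Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation, Ann. Inst. Fourier 40 (1990), 313--356.
\bibitem{GV} N. Garofalo and D. Vassilev, Symmetry properties of positive entire solutions of Yamabe-type equations on groups of Heisenberg type, Duke Math. J. 106 (2001), 411--448.
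\bibitem{GY} N. Ghoussoub and C. Yuan, Multiple solutions for quasi-linear PDEs involving the critical Sobolev and Hardy exponents, Trans. Amer. Math. Soc. 352 (2000), 5703--5743.
\bibitem{GMGT} V. Glaser, A. Martin, H. Grosse and W. Thirring, A family of optimal conditions for the absence of bound states in a potential, in Studies in Mathematical Physics, Princeton Univ. Press, 1976, 169--194.
\bibitem{HN} Y. Han and P. Niu, Hardy-Sobolev type inequalities on the H-type group, Manuscripta Math. 118 (2005), 235--252.
\bibitem{Je} D. Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, Duke Math. J. 53 (1986), 503--523.
\bibitem{JL} D. Jerison and J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988), 1--13.
\bibitem{KW} J. L. Kazdan and F. W. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.
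\bibitem{Ko} A. Kor\'anyi, Kelvin transforms and harmonic polynomials on the Heisenberg group, J. Funct. Anal. 49 (1982), 177--185.
\bibitem{KLMS} S. Kumar, N. Lam, D. K. Mahanta and A. Sarkar, Sharp constants and maximizers for weighted Moser-Trudinger inequalities on the Heisenberg group, arXiv:2611.10900.
\bibitem{LL} N. Lam and G. Lu, Sharp constants and optimizers for a class of Caffarelli-Kohn-Nirenberg inequalities, Adv. Nonlinear Stud. 17 (2017), 457--480.
\bibitem{LS} H. B. Lawson and J. Simons, On stable currents and their application to global problems in real and complex geometry, Ann. of Math. 98 (1973), 427--450.
\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.
\bibitem{Na} B. Nazaret, Best constant in Sobolev trace inequalities on the half-space, Nonlinear Anal. 65 (2006), 1977--1985.
\bibitem{Ob} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, J. Differential Geometry 6 (1971), 247--258.
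\bibitem{SZ} P. Sternberg and K. Zumbrun, A Poincar\'e inequality with applications to volume-constrained area-minimizing surfaces, J. Reine Angew. Math. 503 (1998), 63--85.
\end{thebibliography}

\end{document}
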